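# Approximating Multi-Objective Reachability of Ordered Branching MDPs Using Finite-State Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordered branching Markov decision processes (OBMDPs) generate random trees under the influence of a controller. We settle their quantitative multi-objective reachability problems, which were left open by Etessami and Martinov. For arbitrary Boolean combinations of reachability and non-reachability objectives, we compute finitely many finite-state strategies that approximate all achievable probabilities to any given precision. In contrast, exact comparison with a threshold is undecidable, already for reaching all of five targets.

## 1 Introduction

Multi-type branching processes model populations, stochastic grammars, and probabilistic programs that spawn independent tasks. Adding a controller yields *branching Markov decision processes*. Although they have infinitely many states, their optimal termination probabilities [10] and their optimal probabilities of reaching a single target [9] can be approximated in polynomial time.

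Often there are several competing goals, and one wants to know the possible trade-offs, i.e., the *Pareto curve*. This curve can be approximated for finite MDPs [7] and for finite stochastic games [1]. For the branching setting, Etessami and Martinov [8] studied *ordered* branching MDPs (OBMDPs), where the choice at a node depends on its ancestors and their positions among their siblings. They showed how to decide whether a set of targets can be reached almost surely or limit-surely. They explicitly left open all quantitative multi-objective questions, both decision and approximation, including the approximation of the Pareto curve. Threshold problems are undecidable for general regular tree objectives [15], but as noted in [8], this has no implications for multi-objective reachability. To our knowledge, both questions have remained open.

In this paper, we answer both. Our main result is that one can compute a finite $\varepsilon$-net for the achievable joint distributions of the reached targets, where every point of the net is realized by a finite-state strategy. This gives the first approximation algorithm for Pareto curves of OBMDPs, and it covers arbitrary Boolean combinations of reachability and non-reachability. We also show that the exact decision problem is undecidable. The main difficulty for approximation is that a tree can have unboundedly many nodes whose tiny effects add up. So one can neither truncate at a depth that is known in advance nor round small probabilities to zero.

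Sect. 2 recalls OBMDPs, and Sect. 3 presents the undecidability result. In Sect. 4 we develop the approximation algorithm. All proofs are given in App. A.

## 2 Ordered Branching MDPs

We use the simple normal form of [8], into which every OBMDP can be translated.

**Definition 1 (OBMDP).** An *OBMDP* has a finite set of $n$ *types*. Each type is

- *terminal*, with no children, or
- *probabilistic*, with distinct child types that have positive rational probabilities summing to $1$, or
- *controlled*, with a non-empty set of child types, or
- *branching*, with an ordered pair of child types.

Probabilistic and controlled types are called *linear*. A set $K$ of $k\geq1$ terminal types is the set of *targets*.

Terminal targets are no restriction. Any other target can be turned into a branching type whose children are a copy of the old type and a fresh terminal target. We fix a rational $p\in(0,\frac12]$ that is a lower bound on the probabilities of the OBMDP, and let $\gamma=p^n$.

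**Definition 2 (Strategy, Play).** The *unfolding* from a type $T$ is the tree with a root of type $T$ where every node has all children listed for its type. A *strategy* from $T$ assigns to every controlled node a distribution on its children. Edges out of linear nodes are weighted by their probabilities, and edges out of branching nodes have weight $1$. We identify the strategy with this weighted tree and delete edges of weight $0$.

A *play* is the random subtree obtained by keeping both children of each branching node and one independently sampled child of each linear node. We write $W(v\mid u)$ for the product of the weights from $u$ down to $v$, and $W(v)$ if $u$ is the root.

So nodes are the ancestor histories of [8], and $W(v)$ is the probability that $v$ occurs in the play. A strategy is *deterministic* if every controlled node has one child. It is *static* if, in addition, this child only depends on the type. It is *finite-state* if its weights are rational and it has finitely many distinct subtrees.

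**Definition 3 (Value).** Let $R\subseteq K$ be the set of targets in the play. An *objective* is a Boolean combination of events "$q\in R$". The *value* of a strategy is the vector $x\in[0,1]^d$, where $d=2^k-1$, with
$$x_S=\Pr[R\cap S\neq\varnothing]\qquad\text{for }\varnothing\neq S\subseteq K.$$
We write $x_q$ for $x_{\{q\}}$ and let $x_\varnothing=0$. The set of values of strategies from $T$ is $X(T)$.

By inclusion–exclusion, the probability of every objective is an affine function of $x$. Operations on vectors are coordinatewise, and norms and distances refer to the maximum norm unless stated otherwise. Note that $\max_{q\in S}x_q\leq x_S\leq\sum_{q\in S}x_q$ and $\|x\|=x_K$.

Let $x(u)$ be the value of the subtree at $u$, and $s(u)=x_K(u)$. With $a\oplus b=a+b-ab$, a node $u$ with children $u_i$ and edge weights $w_i$ satisfies
$$x(u)=\sum_i w_i\,x(u_i)\ \text{ if $u$ is linear},\qquad x(u)=x(u_1)\oplus x(u_2)\ \text{ if $u$ is branching}.\tag{1}$$
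For a finite-state strategy, the value is the least non-negative solution of finitely many such equations. Hence it can be computed to any precision, since the first-order theory of the reals is decidable [17].

**Example 4.** Consider the branching types $\mathsf T\to\mathsf G\,\mathsf T$ and $\mathsf B\to\mathsf G\,\mathsf G$. The type $\mathsf G$ moves to $\mathsf B$ or $\mathsf C$ with probability $\frac12$ each. The controlled type $\mathsf C$ chooses among the terminal types $\mathsf a,\mathsf b,\mathsf e$, and $K=\{\mathsf a,\mathsf b\}$.

For $m\geq2$, let $\tau_m$ start in $\mathsf G$ and always choose $\mathsf a$ and $\mathsf b$ with probability $1/m^2$ each. By (1), its value is $(x_{\mathsf a},x_{\mathsf b},x_K)=\frac1m(1,1,\sqrt2)$. Starting in $\mathsf T$, we can use $\tau_m$ for the first $m$ copies of $\mathsf G$ produced by $\mathsf T$, and choose $\mathsf e$ everywhere else. The resulting values converge to $(1-e^{-1},\,1-e^{-1},\,1-e^{-\sqrt2})$.

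## 3 Exact Thresholds

We first show that the quantitative decision problem of [8] is undecidable, even for a single objective without negation.

**Theorem 5 (Undecidability of Thresholds).** *For OBMDPs with five targets and a given start type, it is $\Pi^0_1$-hard to decide whether some strategy satisfies $\Pr[R=K]\geq\frac34$. The same holds for the question whether the supremum of $\Pr[R=K]$ is at least $\frac34$. Deciding whether some strategy satisfies $\Pr[R=K]>\frac34$ is $\Sigma^0_1$-hard.*

As in the undecidability proofs of [4,5], the controller simulates a counter machine and is checked by randomly entered gadgets. In our encoding, the counters are stored in the probabilities that the side branches of a path have missed the individual targets. (Exact thresholds were recently also shown to be undecidable for non-rectangular robust MDPs [6].)

## 4 Approximating the Achievable Values

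We introduce finite representations of strategies in Sect. 4.1. Then we approximate values by convex combinations in Sect. 4.2 and eliminate these convex combinations in Sect. 4.3.

### 4.1 Plans and Saturation

We first explain why the linear methods for finite MDPs do not suffice. A natural idea is to replace $\oplus$ by $+$ whenever values are small. However, all inner nodes of $\tau_m$ in Ex. 4 have values of order at most $1/m$, and still $x_K=\sqrt2\,x_{\mathsf a}$ instead of $x_K\approx x_{\mathsf a}+x_{\mathsf b}$. So the quadratic terms matter at arbitrarily small scales. Moreover, siblings cannot correlate their choices.

**Example 6.** Let $\mathsf U\to\mathsf D\,\mathsf D$ be branching, where $\mathsf D$ chooses between $\mathsf a$ and $\mathsf b$. Both $R=\{\mathsf a\}$ and $R=\{\mathsf b\}$ can be enforced. But the probabilities of these events have the form $\lambda\lambda'$ and $(1-\lambda)(1-\lambda')$, so they cannot both be close to $\frac12$. Thus, the closure of $X(\mathsf U)$ is not convex.

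Nevertheless, convex combinations are a useful intermediate step.

**Definition 7 (Library, Plan).** A *library* $\Lambda$ is a finite set of deterministic finite-state strategies that contains all static ones. Let $P_\Lambda(T)$ be the convex hull of the values of its strategies from $T$. Let $\gamma_\Lambda>0$ be a lower bound on the non-zero coordinates of all values in $\Lambda$, e.g., $p^N$ if its strategies have at most $N$ distinct subtrees.

A *plan* is a finite prefix of a strategy where every node has all or none of its children. Its leaves are called *holes*. A hole $v$ of type $T$ is labeled by a vector $x(v)\in\operatorname{conv}X(T)$, and the other nodes get their values by (1). We again write $s(v)=x_K(v)$. The *mass* of the plan is $\mu=\sum_{v\text{ hole}}W(v)\,s(v)$.

By induction on (1), plans have the following properties.

- **(F1)** Replacing the labels by independent random vectors with the same means preserves the mean at every node. Hence every node of type $T$ has a value in $\operatorname{conv}X(T)$.
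- **(F2)** Let $0\le\lambda\leq1$. If two labelings satisfy $z_S\geq\lambda x_S$ at all holes, then they do so at all nodes. Here we use $\lambda a\oplus\lambda b\geq\lambda(a\oplus b)$.
- **(F3)** At the root, $|z_S-x_S|\leq\sum_{v\text{ hole}}W(v)\,|z_S(v)-x_S(v)|$.

(F2) and (F3) hold for arbitrary labels in $[0,1]^d$.

**Definition 8 (Safe Type).** For $J\subseteq K$, the *$J$-unsafe* types form the least set that contains $J$, every probabilistic or branching type with a child in the set, and every controlled type with all children in the set. The other types are *$J$-safe*. We omit $J$ if $J=K$.

From every $J$-safe type, there is a static strategy $\mathsf{off}_J$ that stays within the $J$-safe types and thus has $x_J=0$. From now on, let $C=2k^2/\gamma$.

**Lemma 9 (Static Strategies).** *Let $x\in X(T)$.*

- *(a) If $T$ is $J$-unsafe, then $x_J\geq\gamma$.*
- *(b) Some convex combination $\hat x$ of values of static strategies from $T$ satisfies $x/C\leq\hat x\leq Cx$.*
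- *(c) Every strategy with value $x$ has prefixes whose holes can be labeled by values of static strategies such that the values of these plans converge to $x$.*

Part (c) gives no bound on the size of the plans. To obtain one, we use that a target can be neglected at a node if the branches beside its path are very likely to reach it.

**Definition 10 (Exposure).** The *side nodes* of a node $v$ are the children of branching proper ancestors of $v$ that are not on the path to $v$. The *exposure* $E_S(v)$ is the sum of $x_S(u)$ over all side nodes $u$ of $v$.

One cannot simply ignore $S$ at all holes of large exposure, because these holes may rely on each other. For example, this happens in a deep, complete tree of branching nodes whose holes all have $x_S=\frac12$. Therefore, we retain a small multiple of $\hat x$ at every hole.

**Lemma 11 (Saturation).** *(a) Every plan with value $x$ satisfies*
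$$\sum_{v\text{ hole}}W(v)\,x_S(v)\exp(-E_S(v))\leq x_S.$$

*(b) For every rational $\varepsilon\in(0,1)$ one can compute $M\in\mathbb N$ with the following property. In a plan with value $x$, relabel every hole $v$ by*
$$z(v)=(1-\tfrac\varepsilon C)\,y(v)+\tfrac\varepsilon C\,\hat x(v),$$
*where $y(v),\hat x(v)\in[0,1]^d$ and $x(v)/C\leq\hat x(v)\leq Cx(v)$. With exposures taken in the original plan, the new value $z$ satisfies*
$$|z_S-x_S|\leq3\varepsilon x_S+\sum_{v\text{ hole},\ E_S(v)<M}W(v)\,|y_S(v)-x_S(v)|.$$

The proof of (b) conditions on a leftmost occurring hole, a device known from percolation on trees [13].

### 4.2 Approximation by Convex Combinations

Our next goal is to compress plans with an error proportional to their mass. For an inner branching node $u$, let $h(u)=s(u_1)s(u_2)$. This is the loss of $\oplus$ compared to $+$ in the coordinate $K$. So telescoping (1) yields
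$$\sum_{u\text{ inner, branching}}W(u)\,h(u)\leq\mu.\tag{2}$$
For small values, we show that the quadratic terms at a given type are either negligible in total or can be reproduced by a plan of bounded size.

**Definition 12 (Fertile and Barren Types).** Let $A$ be a safe branching type with children $A_1,A_2$. Let $r_A$ be the least function from safe types to $[0,\infty]$ such that $r_A(A)=1$, and for $T\neq A$, the number $r_A(T)$ is

- $0$ if $T$ is terminal,
- the weighted sum over its children if $T$ is probabilistic or branching,
- the maximum over its safe children if $T$ is controlled.

Then $A$ is *fertile* if $r_A(A_1)$ and $r_A(A_2)$ are positive and their sum is at least $1$. Otherwise, $A$ is *barren*.

So $r_A(T)$ is the optimal expected number of first visits to $A$ along safe nodes. After a case analysis on its infinite entries, $r_A$ is first-order definable over the reals. Hence fertility is decidable.

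**Example 13.** In Ex. 4, $\mathsf B$ is fertile since $r_{\mathsf B}(\mathsf G)=\frac12$. The type $\mathsf T$ is barren since $r_{\mathsf T}(\mathsf G)=0$.

**Lemma 14 (Barren Types).** *One can compute $C_1$ such that for every plan and every $\eta>0$, the sum of $W(u)h(u)$ over all inner nodes $u$ of barren type with $s(u)\leq\eta$ is at most $C_1\eta\mu$.*

**Lemma 15 (Fertile Types).** *Let $A$ be fertile, and let $\eta\in(0,\frac14]$ and $\rho>0$ be rational. One can compute a rational $\beta\in(0,\rho]$ with the following property. From every library $\Lambda$, one can compute a library $\Lambda'$ such that for all $z\in[0,2]^d$ with $\beta z\in P_\Lambda(A)$, there is a $z'$ with*
$$\beta z'\in P_{\Lambda'}(A)\qquad\text{and}\qquad\|z'-(z-\eta z^2)\|\leq9\eta^2.$$

Lemma 15 is based on the classical asymptotics of iterated critical generating functions [2]. Together, the two lemmas yield the following theorem.

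**Theorem 16 (Compression).** *From a library $\Lambda$ and a rational $\varepsilon>0$, one can compute a library $\Lambda^+$ with the following property. If a plan from $T$ has value $x$ and mass $\mu$, and each of its labels lies in the polytope $P_\Lambda$ of its type, then $\operatorname{dist}(x,P_{\Lambda^+}(T))\leq\varepsilon\mu$.*

The proof uses potentials that are summed over parallel subtrees and averaged over probabilistic choices, and it uses multilinearity to commute with expectations. These techniques are known from termination proofs for probabilistic rewriting [3,11].

By Lemma 11(a), cutting a plan where the exposure becomes large bounds its mass. By Lemma 11(b), one target can be neglected below each cut. So we can use induction on the number of targets.

**Theorem 17 (Approximation by Convex Combinations).** *For every rational $\varepsilon>0$, one can compute a library $\Lambda$ such that $\operatorname{dist}(x,P_\Lambda(T))\leq\varepsilon\|x\|$ for all types $T$ and all $x\in X(T)$.*

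The error is relative to $\|x\|$. This allows us to apply the theorem at unboundedly many nodes at once.

### 4.3 Approximation by Finite-State Strategies

By Ex. 6, points of $P_\Lambda(T)$ need not be achievable. So we only use Thm. 17 at nodes with many random choices above them. At each such node, we sample one strategy from the library and fix it. This has a small variance at the root, in the spirit of the sampling argument of [12]. The remaining top part of the strategy can then be shortened.

**Theorem 18 (Approximation by Finite-State Strategies).** *Given an OBMDP, a type $T$, and a rational $\varepsilon>0$, one can compute a finite set $\mathcal N$ of finite-state strategies from $T$ such that every $x\in X(T)$ is within $\varepsilon$ of the value of a strategy in $\mathcal N$. If $x$ is the value of a deterministic strategy, then the strategy in $\mathcal N$ can be chosen to be deterministic.*

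**Corollary 19 (Pareto Curves).** *Given objectives $\mathcal F_1,\ldots,\mathcal F_\ell$, the set of achievable vectors $(\Pr[\mathcal F_1],\ldots,\Pr[\mathcal F_\ell])$ can be approximated to any precision in the Hausdorff distance. In particular, one can compute $\varepsilon$-approximate Pareto curves, approximate the supremum probability of any objective, and compute $\varepsilon$-optimal finite-state strategies. Whether such a supremum is at least a given rational is $\Pi^0_1$-complete, and whether it is strictly greater is $\Sigma^0_1$-complete.*

## 5 Conclusion

We showed that quantitative multi-objective reachability for OBMDPs is undecidable but approximable. Up to any given error, a computable amount of memory suffices for all Boolean combinations of reachability objectives simultaneously.

Our construction establishes computability, and we do not claim a practical complexity bound. Determining the complexity of approximation is a task for future work. Two other questions of [8] are not addressed here: arbitrary Boolean combinations of exact qualitative queries, and strategies that observe the whole tree instead of the ancestor history.

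## References

1. Ashok, P., Chatterjee, K., Křetínský, J., Weininger, M., Winkler, T.: Approximating values of generalized-reachability stochastic games. LICS (2020)
2. Athreya, K.B., Ney, P.E.: Branching Processes. Springer (1972)
3. Avanzini, M., Dal Lago, U., Yamada, A.: On probabilistic term rewriting. Sci. Comput. Program. 185 (2020)
4. Brázdil, T., Brožek, V., Forejt, V., Kučera, A.: Stochastic games with branching-time winning objectives. LICS (2006)
5. Chen, T., Forejt, V., Kwiatkowska, M., Simaitis, A., Wiltsche, C.: On stochastic games with multiple objectives. MFCS (2013)
6. The complete computational complexity of discounted robust Markov decision processes. arXiv:2612.22698 (2026)
7. Etessami, K., Kwiatkowska, M., Vardi, M.Y., Yannakakis, M.: Multi-objective model checking of Markov decision processes. Log. Methods Comput. Sci. 4(4) (2008)
8. Etessami, K., Martinov, E.: Qualitative multi-objective reachability for ordered branching MDPs. RP (2020), arXiv:2008.10591
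9. Etessami, K., Stewart, A., Yannakakis, M.: Greatest fixed points of probabilistic min/max polynomial equations, and reachability for branching Markov decision processes. Inf. Comput. 261 (2018)
10. Etessami, K., Stewart, A., Yannakakis, M.: Polynomial time algorithms for branching Markov decision processes and probabilistic min(max) polynomial Bellman equations. ICALP (2012)
11. Kassing, J.-C., Giesl, J.: Proving almost-sure innermost termination of probabilistic term rewriting using dependency pairs. CADE (2023)
12. Lipton, R.J., Young, N.E.: Simple strategies for large zero-sum games with applications to complexity theory. STOC (1994)
13. Lyons, R.: Random walks, capacity and percolation on trees. Ann. Probab. 20 (1992)
14. Minsky, M.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)
15. Przybyłko, M., Skrzypczak, M.: On the complexity of branching games with regular conditions. MFCS (2016)
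16. Puterman, M.L.: Markov Decision Processes. Wiley (1994)
17. Tarski, A.: A Decision Method for Elementary Algebra and Geometry. Univ. of California Press (1951)

# Appendix

## A Proofs

### Proof of Theorem 5

We reduce from the halting problem for two-counter machines started with zero counters, which is $\Sigma^0_1$-complete [14]. An instruction increments a counter, or tests a counter and decrements it if it is positive, or halts. The proof has three steps:

1. We encode the machine in a finite MDP with five discounted rewards.
2. We determine the sign of its optimal payoff.
3. We translate this MDP into an OBMDP.

**1. The finite MDP.** Let $K=\{0\}\cup\{(i,j)\mid i,j\in\{1,2\}\}$. Every move $m$ has a discount vector $a_m\in(0,\frac12]^K$ and a reward vector $g_m\in[-4,4]^K$. A run $m_0m_1\ldots$ has the weights $w_t=\prod_{t'<t}a_{m_{t'}}$ and the payoff $\sum_t\langle g_{m_t},w_t\rangle$. We write rewards as linear forms in the current weight $w$. Unspecified rewards are $0$.

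A move that changes the simulated counter $c_i\in\mathbb Z$ by $\delta\in\{-1,0,1\}$ has the discount $2^{j\delta}/8$ at $(i,j)$ and $\frac18$ elsewhere. So outside the audits defined below, we have $w(i,j)=2^{jc_i}w(0)$.

- An increment is a single move with $\delta=1$.
- At a test of $c_i$, the controller has two moves. The *zero move* has $\delta=0$, takes the zero branch, and has the reward
$$-w(0)+2w(i,1)-w(i,2)=-w(0)(1-2^{c_i})^2.$$
The *decrement move* has $\delta=-1$. It leads to the non-zero branch or to an *audit* of $c_i$, with probability $\frac12$ each.
- An audit begins with a move of reward $-w(0)$ and discount $\frac12$ everywhere. Then the controller may wait any number of times, with discount $\frac14$ at $(i,2)$ and $\frac12$ elsewhere. It may leave to a sink with the reward $4w(i,1)-2w(i,2)$.
- The halting instruction has the reward $-w(0)$ and leads to the sink.

The moves into the sink and its loop have discount $\frac18$. If an audit is entered with weight $w$ and left after $t$ waiting moves, then its total reward is $-w(0)(1-2^{c_i-t})^2$. Waiting forever yields $-w(0)$. So the best total reward of an audit is $0$ if $c_i\geq0$, and at most $-w(0)/4$ otherwise.

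**2. The optimal payoff.** The expected payoff of a randomized policy is an average of expected payoffs of deterministic policies, so it suffices to bound the latter. A deterministic policy determines one sequence of moves outside audits. It *cheats* if it uses a zero move with $c_i\neq0$ or decrements a counter with $c_i=0$.

All zero moves, audits, and halting moves contribute at most $0$. If the machine does not halt, then the faithful simulation has payoff $0$. If it halts after $t$ steps, then every policy cheats or halts within $t+1$ moves outside audits. With probability at least $2^{-t-1}$, it loses at least $8^{-t-1}/4$. So the supremum of the expected payoff is negative.

For the strict threshold, change the halting reward to $+w(0)/4$. If the machine halts, then the faithful simulation has a positive expected payoff. Otherwise, a policy that reaches the halting instruction must cheat before.

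- If the first cheat is a zero move at weight $w$, then it loses at least $w(0)$. This outweighs the later reward.
- If it is a decrement, then the audit and the continuation are equally likely and start with the same weight $w$. The audit loses at least $w(0)/4$, and the continuation gains at most $w(0)/4$.

So no policy has a positive expected payoff.

**3. The OBMDP.** A main path simulates the MDP. After a move $m$ is chosen, the path stops or continues with probability $\frac12$ each.

- If it continues, then it spawns a side branch that generates each target $q$ independently with probability $1-2a_m(q)$.
- If it stops, then for each $q$, it generates exactly the targets $K\setminus\{q\}$ with probability $\pi_m(q)=(1-a_m(q)-g_m(q)/8)/10\in[0,\frac3{20}]$. With the remaining probability, it generates all targets.

These finite gadgets can be built from probabilistic and branching types. The outcomes of side branches are not part of the ancestor history of the main path. Thus, strategies correspond exactly to policies of the MDP.

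The main path stops almost surely, and then at most one target is missing. For a fixed run, the probability of stopping at step $t$ with $q$ missing is
$$2^{-t-1}\,\pi_{m_t}(q)\prod_{t'<t}2a_{m_{t'}}(q)=\tfrac1{20}\Big(w_t(q)-w_{t+1}(q)-\tfrac18\,g_{m_t}(q)\,w_t(q)\Big).$$
Summing over $t$ and $q$ and taking expectations gives $\Pr[R=K]=\frac34+\frac1{160}\mathbb E[\text{payoff}]$. Now the claims follow from Step 2. ∎

### Proof of Lemma 9

**(a)** The $J$-unsafe types are generated in stages $0,\ldots,n-1$, where stage $0$ is $J$. By induction, a type of stage $i$ reaches $J$ with probability at least $p^i$ under every strategy.

**(b)** Let $J=\{j\mid x_j<\gamma/k\}$. Then $x_J<\gamma$, so $T$ is $J$-safe. The value $z^0$ of $\mathsf{off}_J$ vanishes at all $S\subseteq J$, and all other $S$ have $x_S\geq\gamma/k$. Hence
$$z^0\leq(k/\gamma)\,x.\tag{3}$$

Now fix $q$ with $x_q>0$ and let $J=\{j\mid x_j<\gamma x_q/k\}$. Then $x_J<\gamma x_q$. We claim that there is a path of $J$-safe types from $T$ to $q$. Otherwise, every play containing $q$ contains a $J$-unsafe node. Conditioning on the first such node in breadth-first order and using (a) gives $x_J\geq\gamma x_q$, a contradiction.

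Take a shortest such path, and modify $\mathsf{off}_J$ so that the controlled types on the path follow it. This strategy is static and stays $J$-safe. Its value $z^q$ satisfies $z^q_q\geq\gamma$ and vanishes at all $S\subseteq J$. Therefore, $x_qz^q\leq(k/\gamma)x$. Summing over the $q$ with $x_q>0$, let
$$\hat x=\sum_q\frac{x_q}k\,z^q+\Big(1-\sum_q\frac{x_q}k\Big)z^0.$$
Then $\hat x\leq(2k/\gamma)x$ and $\hat x_S\geq(\gamma/k)\max_{q\in S}x_q\geq(\gamma/k^2)x_S$.

**(c)** Cut the strategy at depth $t$ and attach the static strategy from (3) at every node of that depth. Let $x'$ be the new value, and let $\pi_t$ be the probability of reaching $S$ at a depth below $t$. Condition on the play up to depth $t$. If $S$ has not been reached before, then by (3) and (F2), the probability of reaching it from the nodes of depth $t$ grows at most by the factor $k/\gamma$. Hence $0\leq x'_S-\pi_t\leq(k/\gamma)(x_S-\pi_t)$. Since $\pi_t\to x_S$, we obtain $x'_S\to x_S$. ∎

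### Proof of Lemma 11

**(a)** On $[0,1]$ we have $\exp(-t)\leq1-t/2$, and thus $a\exp(-b)+b\exp(-a)\leq a\oplus b$. The claim follows by induction on the plan.

**(b)** Let $\theta=\varepsilon/C^2$ and choose $M$ such that $\omega=\exp(-\theta M/2)$ satisfies $2\omega/(1-\omega)\leq\varepsilon$. We only regard the coordinate $S$. Let $B$ be the set of holes with $E_S(v)\geq M$. We change the labels in three steps.

First, we relabel the holes in $B$. Let $z^-$ and $z^+$ be the labelings with $\theta x_S(v)$ and $1$ on $B$, respectively, and with $x_S(v)$ elsewhere. Both the old and the new labeling lie between them. Let every hole $v$ that occurs in the play *fire* independently with probability $z^-(v)$. Then at the root, $z^+-z^-$ is the probability that some hole of $B$ occurs but no hole fires.

Let $B_r\subseteq B$ contain the holes where the side nodes to the right of the path contribute at least $M/2$ to the exposure. Let $\pi$ be the probability that a hole of $B_r$ occurs. The event that $v$ is the leftmost occurring hole of $B_r$ is independent of the choices below its right side nodes. By (F2), each such side node $u$ produces a firing hole with probability at least $\theta x_S(u)$. So given this event, no hole fires with probability at most $\omega$.

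It follows that $x_S\geq\Pr[\text{some hole fires}]\geq\pi(1-\omega)$, and
$$\Pr[\text{a hole of $B_r$ occurs and no hole fires}]\leq\pi\omega\leq\frac\omega{1-\omega}\,x_S.$$
The symmetric argument applies to $B\setminus B_r$. So the first step changes the root by at most $\varepsilon x_S$.

Second, we replace $x(v)$ by $(1-\frac\varepsilon C)x(v)+\frac\varepsilon C\hat x(v)$ outside $B$. This multiplies each label by a factor in $[1-\varepsilon,1+\varepsilon]$. By (F2), the root changes by at most $\varepsilon(1+\varepsilon)x_S\leq2\varepsilon x_S$.

Third, we replace the first occurrence of $x(v)$ in these labels by $y(v)$. By (F3), this contributes at most the sum in the lemma. ∎

### Proof of Lemma 14

Call a node an *exit* if it is a hole or unsafe. We first bound $\mu^*=\sum_{v\text{ exit}}W(v)s(v)$.

By the induction on stages from Lemma 9(a), for every unsafe node $u$, the unsafe holes $v$ at distance less than $n$ below $u$ have total weight $\sum_v W(v\mid u)\geq\gamma$. Each hole is counted for at most $n$ nodes $u$, and unsafe holes have $s(v)\geq\gamma$. So $\sum_{u\text{ unsafe}}W(u)\leq n\mu/\gamma^2$, and hence $\mu^*\leq(1+n/\gamma^2)\mu$.

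Let $t(u)=\sum_vW(v\mid u)s(v)$, where $v$ ranges over the first exits at or below $u$. Then $s(u)\leq t(u)$. Fix a barren type $A$. It suffices to bound the sum for this type. In the following, an *$A$-node* is an inner node of type $A$.

*Case 1: $r_A(A_2)=0$* (or symmetrically, $r_A(A_1)=0$). An $A$-node $u$ with $s(u)\leq\eta$ has $h(u)\leq\eta\,t(u_2)$. No $A$-node can be reached from $u_2$ along safe nodes. So each exit is counted in $t(u_2)$ for at most one $u$, and the sum is at most $\eta\mu^*$.

*Case 2: $r_A(A_1)+r_A(A_2)<1$.* Compute a rational upper bound $r\in(0,1)$ for this sum. For an $A$-node $u$, let $N(u)$ be the set of first $A$-nodes strictly below $u$ that are reached without passing an exit. By induction on the plan, we have
$$\sum_{v\in N(u)}W(v\mid u)\leq r\qquad\text{and}\qquad\sum_{v\in N(u)}W(v\mid u)\,t(v)\leq t(u).$$
The function $g(t)=\eta^2t/(t+\eta)$ is increasing and concave, and $g(0)=0$. For $t=t(u)$, Jensen's inequality yields
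$$g(t)-\sum_{v\in N(u)}W(v\mid u)\,g(t(v))\ \geq\ g(t)-r\,g(t/r)=\frac{(1-r)\eta^2t^2}{(t+\eta)(t+r\eta)}\ \geq\ \frac{1-r}4\min(t,\eta)^2.$$
If $s(u)\leq\eta$, then $h(u)\leq s(u)^2\leq\min(t,\eta)^2$.

Multiply by $W(u)$ and sum over all $A$-nodes. The left-hand side telescopes to $\sum W(u)g(t(u))$, taken over the $A$-nodes that lie in no set $N(\cdot)$. These nodes have disjoint sets of first exits, and $g(t)\leq\eta t$. So the sum in the lemma is at most $4\eta\mu^*/(1-r)$ for this type. ∎

### Proof of Lemma 15

**1. A critical context.** We construct a deterministic finite-state strategy from $A$ that stays safe, with a marked antichain of proper descendants of type $A$. The number $Z$ of marked nodes in the play will satisfy $\zeta=\mathbb EZ\geq1$ and $\Pr[Z\geq2]>0$. Moreover, its first three moments will be finite, rational, and computable.

If $r_A(A_1)+r_A(A_2)>1$, then some finite iterate of the equations in Def. 12 already has a sum greater than $1$. This iterate is attained by a finite deterministic prefix, which we complete by $\mathsf{off}_K$. This has all required properties.

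Now assume that the sum is $1$. Let $U$ be the set of safe types $T\neq A$ with $0<r_A(T)<\infty$. Then $A_1,A_2\in U$. Call an edge between safe types *optimal* unless it is a non-maximizing edge out of a controlled type.

Every type in $U$ reaches $A$ along optimal edges. Otherwise, multiply $r_A$ by $1-\delta$ on those types in $U$ that do not. Their optimal children are again of this kind or have $r_A=0$. So for small $\delta>0$ their equations still hold, and all other right-hand sides can only decrease. This gives a smaller pre-fixed point, which contradicts the minimality of $r_A$.

At each controlled type in $U$, choose the first edge of a shortest optimal path to $A$. Such a choice can be found by enumeration. Mark the first returns to $A$, and use $\mathsf{off}_K$ from there and from the types with $r_A=0$.

On $U$ we now have $r_A=Qr_A+b$, where $Q$ is the mean offspring matrix and $b$ contains the weights of the edges into $A$. All entries of $\sum_{i<n}Q^ib$ are positive, so $Q^nr_A<r_A$ in every entry. Hence $Q$ has spectral radius less than $1$. It follows that $r_A=\sum_iQ^ib$ and $\mathbb EZ=1$.

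The total progeny of a subcritical multi-type branching process with bounded offspring has finite moments of all orders. The moments of $Z$ are obtained from rational linear systems with the matrix $I-Q$. Finally, $\Pr[Z\geq2]>0$, since both children of the root can reach $A$.

**2. Iterating the context.** On $[0,1]$, let $F(a)=1-\mathbb E(1-a/\zeta)^Z$. This function is increasing and $1$-Lipschitz, with $0\leq F(a)\leq a$. By the Bonferroni inequalities,
$$F(a)=a-ca^2+O(a^3),\qquad\text{where } c=\frac{\mathbb E[Z(Z-1)]}{2\zeta^2}>0.$$
All constants here are computable. So $1/F(a)=1/a+c+O(a)$ for small $a>0$.

Let $\beta=\eta/(cj)$ for a large $j\in\mathbb N$. Iterating $j$ times gives $\beta/F^j(\beta t)=1/t+\eta+O(1/j)$, uniformly for $t\in(0,2]$. So we can compute a $j$ such that $\beta\leq\min(\rho,\frac12)$ and
$$\Big|\frac{F^j(\beta t)}\beta-\frac t{1+\eta t}\Big|\leq\frac{\eta^2}2\qquad\text{for all }t\in[0,2].$$

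Let $Z'$ count the marked nodes up to some depth, and let $\tilde F(a)=1-\mathbb E(1-a/\zeta)^{Z'}$. Then $|F-\tilde F|\leq\mathbb EZ-\mathbb EZ'$. Since $F$ is $1$-Lipschitz, we can compute a depth with $|F^j-\tilde F^j|\leq\beta\eta^2/2$.

Let $a\in P_\Lambda(A)$. Since $A$ is safe, we have $0\in P_\Lambda(A)$ and thus $a/\zeta\in P_\Lambda(A)$. Cut the context at the marked nodes and at the chosen depth. Label the marked holes by $a/\zeta$ and all other holes by $0$. This plan has the value $\tilde F(a)$. By (F1), $\tilde F(a)$ is a convex combination of the values of the finitely many strategies obtained by filling the holes from $\Lambda$.

Repeating this $j$ times yields $\Lambda'$. We take $z'=\tilde F^j(\beta z)/\beta$. The error bound follows from $|t/(1+\eta t)-(t-\eta t^2)|\leq8\eta^2$ on $[0,2]$. ∎

### Proof of Theorem 16

We need one auxiliary lemma. Call a library *closed* if its polytopes $P$ satisfy:

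- $\sum_iw_iP(T_i)\subseteq P(T)$ for each probabilistic type $T$ with children $T_i$ and probabilities $w_i$,
- $P(T')\subseteq P(T)$ for each child $T'$ of a controlled type $T$,
- $P(T')\subseteq P(T)$ for each child $T'$ of a branching type $T$ whose other child is safe.

**Lemma 20 (Closure).** *Every library $\Lambda$ can be effectively extended to a closed one.*

*Proof.* Consider the following finite MDP on the types. At $T$, one may stop with any strategy from $\Lambda$ that starts in $T$. At a linear type, one may instead continue as in the OBMDP. At a branching type, one may continue with a child whose sibling is safe, and the sibling then uses $\mathsf{off}_K$.

Every deterministic memoryless policy yields deterministic finite-state strategies, and we take all of them. The value of such a strategy is the expected value of the strategy chosen upon stopping, where never stopping counts as $0$.

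Apply any linear functional to these terminal values. For a finite MDP with real terminal rewards, some deterministic memoryless policy is optimal from all states. (This is a special case of average rewards [16, Ch. 9].) So the support functions of the new polytopes are the optimal values and satisfy the Bellman inequalities. For compact convex sets, these inequalities are the required inclusions. ∎

Now fix a rational $\eta$ with $0<\eta<\min(\gamma,\frac14)$. By Lemma 9(a) and (F1), every node with $s(u)\leq\eta$ is safe. The proof of the theorem has four steps:

1. We construct a hierarchy of polytopes and cones.
2. We prove local inequalities for the average distances to them.
3. We combine these inequalities along the plan.
4. We sum the errors.

**1. Polytopes and cones.** Let $L=\lceil\eta^{-2}\rceil$ and $\rho_0=\min(\eta^3/2,\gamma_\Lambda)$. Given $\rho_j$ with $j<L$, take $\beta_{A,j}\leq\gamma\rho_j/2$ from Lemma 15 for every fertile $A$. Choose a rational $\rho_{j+1}\in(0,\rho_j]$ that is at most $\eta^2\beta_{A,j}$ for all these $A$. Finally, let $\rho=\gamma\rho_L/2$ and $m=\lceil4/(\rho^2\eta)\rceil$.

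Let $\Lambda_0\supseteq\Lambda$ be closed. Let $\Lambda_{i+1}$ be a closed library that contains

- the library $\Lambda_i$,
- the libraries obtained from $\Lambda_i$ by Lemma 15 for all $\beta_{A,j}$,
- all strategies with a branching root whose two subtrees are in $\Lambda_i$.

We write $P_i=P_{\Lambda_i}$ and take $\Lambda^+=\Lambda_m$. By (F1), $P_i(T_1)\oplus P_i(T_2)\subseteq P_{i+1}(T)$ for every branching type $T$ with children $T_1,T_2$.

Write $T\Rightarrow T'$ if there is a possibly empty path from $T$ to $T'$ where all types except possibly the last are safe. Let $D_{i,j}(T)$ be the convex cone generated by
$$\{z\in P_i(T')\mid T\Rightarrow T',\ z_K\geq\rho_j\}.$$
This cone contains $0$ and is finitely generated, hence closed. We need three properties.

**(D1)** If $T$ is safe and $T'$ is a child of $T$, then $D_{i,j}(T')\subseteq D_{i,j}(T)$. This is immediate.

**(D2)** If $T$ is safe, $z\in D_{i,j}(T)$, and $\|z\|\leq\gamma\rho_j$, then $z\in P_i(T)$.

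To see this, note that the polytopes of safe types contain $0$. Applying closedness along a shortest path gives $\gamma g\in P_i(T)$ for every generator $g$. Write $z=\sum_gt_g\gamma g$ with $t_g\geq0$. The coordinate $K$ shows that $\sum_gt_g\leq1$.

**(D3)** If $A$ is fertile, $i<m$, $j<L$, $z\in D_{i,j}(A)$, and $\|z\|\leq2$, then $\operatorname{dist}(z-\eta z^2,D_{i+1,j+1}(A))\leq10\eta^2$.

Indeed, $\beta_{A,j}z\in P_i(A)$ by (D2). Take $z'$ from Lemma 15. If $\|z'\|\geq\eta^2$, then $\beta_{A,j}z'$ is a generator of $D_{i+1,j+1}(A)$. Otherwise, use $0$ instead of $z'$.

**2. Local inequalities.** For a node $u$ of type $T$, define
$$\Delta_P(u)=\frac1m\sum_{i=1}^m\operatorname{dist}(x(u),P_i(T)),\qquad\Delta_D(u)=\frac1{mL}\sum_{i=1}^m\sum_{j=1}^L\operatorname{dist}(x(u),D_{i,j}(T)).$$
Both vanish at holes, since $\rho_0\leq\gamma_\Lambda$. The distance from $x$ to a cone is at most $\|x\|$, so a nearest point has norm at most $2\|x\|$. We have
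$$\Delta_P(u)\leq\Delta_D(u)\ \text{ if }s(u)\leq\rho,\qquad\Delta_D(u)\leq\Delta_P(u)+\rho_0\ \text{ always}.\tag{4}$$
The first inequality follows from (D2). For the second, every point of $P_i(T)$ lies in $D_{i,j}(T)$ or has norm less than $\rho_0$.

*Linear nodes.* Closedness and convexity give $\Delta_P(u)\leq\sum_iw_i\Delta_P(u_i)$. If $s(u)\leq\eta$, then (D1) gives the same inequality for $\Delta_D$.

For a branching node $u$, we abbreviate $x_\nu=x(u_\nu)$, $s_\nu=s(u_\nu)$, and $h=h(u)$. We omit the types of polytopes and cones.

*Branching nodes with $s(u)>\rho$.* By symmetry, assume $s_1\geq s_2$. Then $s_1\geq\rho/2$. We claim that
$$\Delta_P(u)\leq\Delta_P(u_1)+\eta h+\begin{cases}\Delta_P(u_2)&\text{if }s_2>\rho,\\ \Delta_D(u_2)&\text{if }s_2\leq\rho.\end{cases}\tag{5}$$

If $s_2>\rho$, we use $\operatorname{dist}(x(u),P_i)\leq\operatorname{dist}(x_1,P_{i-1})+\operatorname{dist}(x_2,P_{i-1})$. These distances are at most $1$. So when averaging over $i$, the index shift costs at most $2/m\leq\eta\rho^2\leq\eta h$.

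If $s_2\leq\rho$, then $u_2$ is safe. For $s_2=0$, the claim follows from closedness. Otherwise, let $\lambda=s_2/\rho$, and let $z$ be a point of $D_{i-1,j}$ nearest to $x_2$. Then $b=z/\lambda$ has norm at most $2\rho$, so $b\in P_{i-1}$ by (D2). Since $x_1\oplus z=(1-\lambda)x_1+\lambda(x_1\oplus b)$, we obtain
$$\operatorname{dist}(x(u),P_i)\leq(1-\lambda)\operatorname{dist}(x_1,P_i)+\lambda\operatorname{dist}(x_1,P_{i-1})+\operatorname{dist}(x_2,D_{i-1,j}).$$
When averaging over $i$ and $j$, the shifts cost at most $(\lambda+s_2)/m\leq4h/(\rho^2m)\leq\eta h$. This proves (5).

*Branching nodes with $s(u)\leq\eta$.* The distance to a convex cone is subadditive and positively homogeneous. Since $\|x_1x_2\|\leq h$, (D1) gives
$$\Delta_D(u)\leq\Delta_D(u_1)+\Delta_D(u_2)+h.\tag{6}$$

For fertile types with $h>0$, we need a better bound. With $a_\nu=x_\nu/s_\nu$, we have the identity
$$x(u)=s_1\big(a_1-\tfrac{s_2}2a_1^2\big)+s_2\big(a_2-\tfrac{s_1}2a_2^2\big)+\tfrac h2(a_1-a_2)^2.$$
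The first bracket equals $(1-\lambda)a_1+\lambda(a_1-\eta a_1^2)$ for $\lambda=s_2/(2\eta)\leq1$. The map $t\mapsto t-\eta t^2$ is $1$-Lipschitz on $[0,2]$. So for the cones of the type of $u$, (D3) implies
$$\operatorname{dist}(a_1-\eta a_1^2,D_{i,j})\leq\operatorname{dist}(a_1,D_{i-1,j-1})+10\eta^2.$$
When averaging, the shift costs at most $1/m+1/L\leq2\eta^2$. By (D1), the first summand of $x(u)$ therefore contributes at most $\Delta_D(u_1)+12\eta^2\lambda s_1=\Delta_D(u_1)+6\eta h$. The second summand is symmetric. Hence
$$\Delta_D(u)\leq\Delta_D(u_1)+\Delta_D(u_2)+12\eta h+\tfrac h2\|a_1-a_2\|^2.\tag{7}$$

**3. Combining the inequalities.** Charge $\eta s(v)$ to every hole $v$ and $12\eta h(u)$ to every inner branching node $u$. If such a node has $s(u)\leq\eta$ and $h>0$, add the *extra charge* $h$ for a barren type and $\frac h2\|a_1-a_2\|^2$ for a fertile type. Let $\operatorname{Err}(u)$ be the sum of the charges of the nodes $v$ at or below $u$, weighted by $W(v\mid u)$.

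Switching from $\Delta_P$ to $\Delta_D$ costs $\rho_0$ by (4), and a path may switch arbitrarily often. We pay for this with the concave potential $\psi(t)=\eta t(\eta/2-t)$. It satisfies $\psi(t)\geq0$ for $0\le t\leq\rho$ and $\psi(t)\leq-\rho_0$ for $t\geq\eta$. At branching nodes, $\psi(s_1)+\psi(s_2)\leq\psi(s(u))+3\eta h$. We prove by induction that all nodes satisfy
$$\Delta_P(u)\leq\operatorname{Err}(u)+\psi(s(u))\qquad\text{and}\qquad\Delta_D(u)\leq\operatorname{Err}(u).\tag{8}$$

At holes, both right-hand sides are non-negative. Now let $u$ be an inner node.

- If $s(u)>\rho$, then the first inequality follows from the concavity of $\psi$ at linear nodes and from (5) at branching nodes. In the case $s_2\leq\rho$, we use $\psi(s_2)\geq0$.
- If $s(u)\leq\eta$, then the second inequality follows from the linear case, (6), or (7).
- If $s(u)\leq\rho$, then the first inequality follows from the second one and (4).
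- If $s(u)>\eta$, then the second inequality follows from the first one and (4).

As $\rho\leq\eta$, this proves (8).

**4. Summing the errors.** By (2), the basic charges have a weighted sum of at most $13\eta\mu$. By Lemma 14, the extra charges of barren types contribute at most $C_1\eta\mu$.

For fertile types, we use the convex potential $\Phi(x)=\|x\|_2^2/x_K$ with $\Phi(0)=0$. It satisfies $0\leq\Phi(x)\leq d\,x_K$. At every branching node with $h>0$, direct calculation gives
$$\Phi(x_1)+\Phi(x_2)-\Phi(x_1+x_2)=\frac h{s_1+s_2}\|a_1-a_2\|_2^2,\qquad\Phi(x_1\oplus x_2)\leq\Phi(x_1+x_2)+dh.$$
We telescope, using convexity at the linear nodes and (2). This yields
$$\sum_{u:\ h(u)>0}W(u)\,\frac{h}{s_1+s_2}\,\|a_1-a_2\|_2^2\leq2d\mu.$$
If $s(u)\leq\eta$, then $s_1+s_2\leq2\eta$. So the extra charges of fertile types contribute at most $2d\eta\mu$.

At the root, $\psi(x_K)\leq\eta\mu$, and $\operatorname{dist}(x,P_m(T))\leq\Delta_P$ because the polytopes increase. By (8),
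$$\operatorname{dist}(x,P_{\Lambda^+}(T))\leq(14+C_1+2d)\,\eta\mu.$$
The constant does not depend on $\eta$, so it suffices to choose $\eta$ small enough. ∎

### Proof of Theorem 17

We use induction on the number of targets. For the empty target set there are no coordinates, so the claim is trivial. We may assume $\varepsilon<1$, and it suffices to obtain the error $5\varepsilon\|x\|$.

Take $M$ from Lemma 11(b) and a rational $\varepsilon'$ with $0<\varepsilon'\leq\varepsilon\exp(-kM-1)$. Let $\Lambda$ be the union of the libraries given by the induction hypothesis for the target sets $K\setminus\{q\}$ and the precision $\varepsilon'$.

The desired inequality is preserved under limits. So by Lemma 9(c), we may assume that $x$ is the value of a plan whose holes carry static strategies.

**1. Cutting the plan.** Cut the plan at the first nodes $v$ with $E_K(v)\geq kM$, and label them by their values. The exposure grows by at most $1$ per edge. So all holes now have $E_K(v)\leq kM+1$, and Lemma 11(a) gives
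$$\mu\leq\exp(kM+1)\,\|x\|.\tag{9}$$

**2. Relabeling the holes.** For each cut node $v$, there is a target $q$ with $E_{\{q\}}(v)\geq M$. By the induction hypothesis, there is a $y(v)\in P_\Lambda$ with $|y_S(v)-x_S(v)|\leq\varepsilon's(v)$ for all $S$ with $q\notin S$.

We can also ensure $\|y(v)\|\leq2s(v)/\min(\gamma,\gamma_\Lambda)$. If $v$ is unsafe, this holds since $s(v)\geq\gamma$. Otherwise, in the convex combination $y(v)$, replace every strategy that never reaches $K\setminus\{q\}$ by $\mathsf{off}_K$. This does not change the coordinates without $q$. The other strategies have a total coefficient of at most $y_{K\setminus\{q\}}(v)/\gamma_\Lambda\leq2s(v)/\gamma_\Lambda$.

At the cut nodes, take $\hat x(v)$ from Lemma 9(b). At all other holes, let $y(v)=\hat x(v)=x(v)$. Relabel as in Lemma 11(b). If a cut node has $E_S(v)<M$, then its target $q$ is not in $S$. So by (9), the new value $z$ satisfies
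$$\|z-x\|\leq3\varepsilon\|x\|+\varepsilon'\mu\leq4\varepsilon\|x\|.$$

**3. Compressing the plan.** All new labels lie in $P_\Lambda$. By (9) and the bounds on $y(v)$ and $\hat x(v)$, the new mass is at most $C_2\|x\|$ for a computable integer $C_2$ that does not depend on the plan. Thm. 16 with the precision $\varepsilon/C_2$ yields a library $\Lambda^+$ with $\operatorname{dist}(z,P_{\Lambda^+}(T))\leq\varepsilon\|x\|$. ∎

### Proof of Theorem 18

We need two auxiliary lemmas. For $\delta\in[0,1]$, call a random variable $Y\in[0,1]$ with mean $y$ *$\delta$-concentrated* if $\operatorname{Var}Y\leq\delta y(1-y)$. Every such variable is $1$-concentrated.

**Lemma 21 (Concentration).** *Let the $Y_i$ be independent and $\delta$-concentrated with means $y_i$, and let $(w_i)$ be a distribution.*

- *(a) $Y_1\oplus Y_2$ is $\delta$-concentrated.*
- *(b) $\sum_iw_iY_i$ is $(\delta\max_iw_i)$-concentrated.*
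- *(c) Let $\delta=1/N$, and let $(w'_i)$ be the empirical distribution of $N$ independent samples from $(w_i)$, independent of the $Y_i$. Then $\sum_iw'_iY_i$ is $\delta$-concentrated with mean $y=\sum_iw_iy_i$.*

*Proof.* (a) Let $\bar y_i=1-y_i$. The assumption means $\mathbb E(1-Y_i)^2\leq\bar y_i(\delta+(1-\delta)\bar y_i)$. Multiply these two inequalities and use
$$\delta+(1-\delta)\bar y_1\bar y_2-\prod_{i=1}^2\big(\delta+(1-\delta)\bar y_i\big)=\delta(1-\delta)y_1y_2\geq0.$$

(b) The variance is $\sum_iw_i^2\operatorname{Var}Y_i$, and $t(1-t)$ is concave.

(c) Condition on $(w'_i)$ and use $\mathbb E(w'_i)^2\leq w_i$. The variance is at most
$$\delta\sum_iw_iy_i(1-y_i)+\delta\Big(\sum_iw_iy_i^2-y^2\Big)=\delta y(1-y).\qquad∎$$

An inner linear node is *random* if it has at least two children. Fix a library $\Lambda$ and $N\in\mathbb N$, and let $\bar p=\min(p,1/N)$. An *$H$-plan* is a plan whose holes carry strategies from $\Lambda$, whose controlled weights are multiples of $1/N$, and whose paths contain at most $H$ random nodes each. All weights at its random nodes lie in $[\bar p,1-\bar p]$.

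**Lemma 22 (Shortening).** *Given $H$ and $\varepsilon>0$, one can compute a size bound such that the value of every $H$-plan is within $\varepsilon$ of the value of an $H$-plan of at most this size from the same type. Deterministic plans stay deterministic.*

*Proof.* We use induction on $H$. The *frontier* consists of the first nodes that are random or holes. The value of the plan is the $\oplus$-sum of the values at the frontier. Their non-zero coordinates are at least $\gamma'=\bar p^H\gamma_\Lambda$. Choose $G\geq1$ with $(1-\gamma')^G\leq\varepsilon/2$.

For each target $q$, mark $G$ frontier nodes with $x_q>0$, or all of them if there are fewer. Let $J$ be the set of targets with fewer than $G$ such nodes. If nothing is marked, then the value is $0$ and we use $\mathsf{off}_K$. Otherwise, the paths to the marked nodes form a *skeleton* with at most $kG$ leaves.

Every subtree hanging off the skeleton has $x_J=0$. By Lemma 9(a), it can be replaced by a hole with $\mathsf{off}_J$. Then we shorten every non-forking segment of the skeleton until no type repeats on it. This keeps all marked nodes and only deletes side trees with $x_J=0$. The skeleton now has at most $2kG(n+1)$ nodes.

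The coordinates $S\subseteq J$ are unchanged. All other coordinates are at least $1-(1-\gamma')^G$ both before and after the modification.

If $H=0$, we are done. Otherwise, the children of the marked random nodes are roots of $(H-1)$-plans. We replace them using the induction hypothesis with the precision $\varepsilon/(2kG)$. By (F3), this costs at most $\varepsilon/2$. ∎

Now we prove the theorem. We may assume $\varepsilon<1$, and it suffices to obtain the error $8\varepsilon$. Choose the following parameters, which do not depend on the strategy.

- Take $N$ with $d/N\leq\varepsilon^2$, and then $H$ with $d(1-\bar p)^H\leq\varepsilon^2$.
- Take $M$ from Lemma 11(b) and a rational $\varepsilon'$ with $0<\varepsilon'\leq\varepsilon\exp(-M)/k$.
- Let $\Lambda$ be the union of the libraries from Thm. 17 for all target sets $J\subseteq K$ and the precision $\varepsilon'$.

Given any strategy, we first replace it by a plan with static strategies at its holes. By Lemma 9(c), we can keep the error below $\varepsilon$.

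**1. Rounding the weights.** Independently at every controlled node, replace the weights by the empirical distribution of $N$ samples. By Lemma 21, every coordinate at the root keeps its mean and is $(1/N)$-concentrated. So the expected squared Euclidean error is at most $d/N$. We fix an outcome with an error of at most $\varepsilon$.

**2. Relabeling the deep nodes.** Cut the resulting plan at the first nodes that have $H$ random proper ancestors. For a cut node $v$, let $J(v)=\{q\mid E_{\{q\}}(v)<M\}$. Choose $y(v)\in P_\Lambda$ with
$$|y_S(v)-x_S(v)|\leq\varepsilon'\,x_{J(v)}(v)\qquad\text{for all }S\subseteq J(v),$$
and take $\hat x(v)$ from Lemma 9(b). At all other holes, let $y(v)=\hat x(v)=x(v)$. Relabel as in Lemma 11(b).

If $E_S(v)<M$, then $S\subseteq J(v)$. So by both parts of Lemma 11, the error is at most
$$3\varepsilon+\varepsilon'\sum_{q\in K}\ \sum_{v\text{ hole},\ E_{\{q\}}(v)<M}W(v)\,x_q(v)\ \leq\ 3\varepsilon+\varepsilon'k\exp(M)\ \leq\ 4\varepsilon.$$

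**3. Sampling the strategies.** The label of each cut node is a convex combination of values from $\Lambda$. Independently at every cut node, sample one strategy according to this combination. The other holes keep their static strategies. By (F1), the mean at the root is unchanged.

By Lemma 21(a,b) and induction from the holes, every coordinate at a node with $i$ random proper ancestors is $(1-\bar p)^{H-i}$-concentrated. So the expected squared Euclidean error at the root is at most $d(1-\bar p)^H$. Again, we fix an outcome with an error of at most $\varepsilon$.

**4. Shortening the plan.** The result is an $H$-plan. By Lemma 22, we can replace it by an $H$-plan of computably bounded size, with an error of at most $\varepsilon$. There are finitely many such plans, and each of them defines a finite-state strategy. These strategies form $\mathcal N$.

The total error is at most $8\varepsilon$. None of the steps introduces randomization into a deterministic strategy. ∎

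### Proof of Corollary 19

We have $\Pr[R\subseteq K\setminus S]=1-x_S$. By inclusion–exclusion, the probability of each objective is therefore an explicit affine function of $x$ with a Lipschitz constant of at most $4^k$. Apply Thm. 18 with the precision $4^{-k}\varepsilon/3$, and compute the probabilities of the objectives for every strategy in $\mathcal N$ up to $\varepsilon/3$. This gives the Hausdorff approximation, and its maximal points form an $\varepsilon$-approximate Pareto curve. For a single objective, a strategy with the largest computed probability is $\varepsilon$-optimal.

In particular, the supremum is a computable real, uniformly in the input. So comparing it with a rational is in $\Pi^0_1$ for "$\geq$" and in $\Sigma^0_1$ for "$>$". Hardness follows from Thm. 5. ∎
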